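\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\CP}{\mathbb{C}\mathrm{P}}
\newcommand{\TT}{\mathsf{T}}
\newcommand{\QD}{\mathsf{QD}}
\newcommand{\MF}{\mathsf{MF}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
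\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\sx}{\mathsf{x}}
\newcommand{\st}{\mathsf{t}}
\newcommand{\YY}{\mathcal{Y}}
\newcommand{\ol}{\overline}

\begin{document}

\title[Density of the intersection of holonomy varieties]{Simultaneous uniformization and the density of the intersection of Poincar\'e holonomy varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ and $Y$ be distinct marked closed Riemann surfaces of the same genus $g\ge2$, with arbitrary orientations. We study the representations which are the holonomy both of a $\CP^1$-structure on $X$ and of a $\CP^1$-structure on $Y$.

Our main theorem is that the union of their mapping class group orbits is dense in the character variety if and only if $Y$ is not the complex conjugate of $X$. Transversal intersection points suffice for the density. We deduce that $X$ and $Y$ always share infinitely many quasi-Fuchsian holonomies, even when their orientations agree. These accumulate on the whole Thurston boundary, which proves a conjecture of Baba.
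\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

By Bers' simultaneous uniformization theorem \cite{Bers}, two marked closed Riemann surfaces of opposite orientations form the conformal boundary of exactly one quasi-Fuchsian manifold. The corresponding representation is the holonomy of a $\CP^1$-structure on each of the two surfaces. Once developing maps are allowed to be non-injective, one can ask for all representations with this property, and the question makes sense for equal orientations too. In this paper we show that, up to a change of marking, such representations approximate every possible holonomy.

Fix a closed oriented surface $S$ of genus $g\ge2$, and put $n=3g-3$. Let $\TT$ and $\TT^\ast$ be the Teichm\"uller spaces of $S$ and of $S$ with the reversed orientation. Complex conjugation $X\mapsto\ol X$ exchanges them. Let $\chi$ be the component of the $\PSL(2,\C)$-character variety of $S$ formed by the representations that lift to $\SL(2,\C)$. It has dimension $2n$. For $X\in\TT\sqcup\TT^\ast$, the holonomies of the $\CP^1$-structures on $X$ form a closed $n$-dimensional submanifold $\chi_X\subset\chi$, the {\sf Poincar\'e holonomy variety} of $X$.

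The main theorem of Baba's paper \cite{Baba23} states that $\chi_X\cap\chi_Y$ is a non-empty discrete set whenever $X\ne Y$. The lower bound given there is one point for equal orientations and two points for opposite orientations. In \cite{Baba25}, building on that paper, he raised the lower bound to infinity. His points arise by lifting paths, and the construction does not tell which representations occur or whether the intersections are transversal. The case $Y=\ol X$ is older: $\chi_X$ meets the real characters transversally by Faltings \cite{Faltings}, and contains infinitely many Fuchsian ones by Tanigawa \cite{Tanigawa}.

Write $\chi_X\pitchfork\chi_Y$ for the set of points at which $\chi_X$ and $\chi_Y$ intersect transversally. Each of them is an isolated point of $\chi_X\cap\chi_Y$. Let $\Mod$ be the mapping class group of $S$.

\begin{thm}\label{A}
Let $X,Y\in\TT\sqcup\TT^\ast$ be distinct.
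\begin{enumerate}
\item If $Y\ne\ol X$, then $\Mod\cdot(\chi_X\pitchfork\chi_Y)$ is dense in $\chi$ in the Euclidean topology.
\item If $Y=\ol X$, then $\chi_X\cap\chi_Y$ consists of real characters, so that $\Mod\cdot(\chi_X\cap\chi_Y)$ is nowhere dense.
\end{enumerate}
\end{thm}

Thus, for $Y\ne X,\ol X$, every representation in $\chi$ becomes, after an arbitrarily small perturbation, the holonomy of $\CP^1$-structures on $f\cdot X$ and on $f\cdot Y$ for some mapping class $f$. In fact $f$ can be taken in a fixed group generated by commuting Dehn twists (Theorem \ref{Density}). One may compare the theorem of Baba and Gupta \cite{BabaGupta}, in which the representation is fixed and one unmarked Riemann surface is approximated. Here two Riemann surfaces are prescribed exactly.

By Theorem \ref{A}, every non-empty $\Mod$-invariant open subset of $\chi$ contains points of $\chi_X\pitchfork\chi_Y$ when $Y\neq X,\ol X$. This applies to the interior of the set of indiscrete representations, and it applies to the quasi-Fuchsian space. For the latter we prove more.

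\begin{thm}\label{B}
For all distinct $X,Y\in\TT\sqcup\TT^\ast$, the intersection $\chi_X\cap\chi_Y$ contains infinitely many quasi-Fuchsian representations. Their accumulation set in the Morgan--Shalen boundary of $\chi$ contains the whole Thurston boundary of the Teichm\"uller space.
\end{thm}

Baba conjectured in \cite[\S1]{Baba25} that the accumulation set of $\chi_X\cap\chi_Y$ contains the Thurston boundary. Theorem \ref{B} confirms this with quasi-Fuchsian points alone. For $Y\ne\ol X$, Bers' representation seems to have been the only known quasi-Fuchsian point for a general pair of opposite orientations, and none was known for a general pair of equal orientations. Together with Goldman's theorem \cite{Goldman87}, Theorem \ref{B} shows that any two distinct points of $\TT$ are the complex structures of two $2\pi$-graftings of a single quasi-Fuchsian surface.

The intersection is also large before the mapping class group is applied.

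\begin{thm}\label{C}
If $Y\ne X,\ol X$, then $\chi_X\pitchfork\chi_Y$ is Zariski dense in $\chi$.
\end{thm}

Our proofs use nothing from \cite{Baba23,Baba25}. In particular, we neither use nor prove the discreteness of the entire intersection. The points that we construct lie along special rays, so the method also leaves the following quantitative form of Theorem \ref{A} open.

\begin{question}
Let $Y\ne X,\ol X$. If the points of $\chi_X\pitchfork\chi_Y$ are ordered by the norm of their Schwarzian differentials on $X$, is a positive proportion of them quasi-Fuchsian?
\end{question}

\subsection{Outline of this paper}
We work near a pair of Jenkins--Strebel differentials on $X$ and $Y$ with the same horizontal foliation. In \S\ref{sChart} we compare the periods of such pairs. In \S\ref{sIndependence} we find one pair whose periods satisfy a transversality condition and a Diophantine condition. This is the step that separates $Y=\ol X$ from all other cases. It rests on the Ax--Schanuel theorem for periods, due to Bakker--Tsimerman \cite{BT} and Bl\'azquez-Sanz--Casale--Freitag--Nagloo \cite{BCFN}.

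In \S\ref{sCoordinates} we describe coordinates on $\chi$ adapted to the foliation. They are a form of the shear coordinates of Bonahon \cite{Bonahon} and Fock--Goncharov \cite{FG}. In \S\ref{sWKB} we show that the coordinates of the holonomy are asymptotic to exponentials of periods. This principle comes from Gaiotto--Moore--Neitzke \cite{GMN}, and from Hollands--Neitzke \cite{HN} in the Jenkins--Strebel case; we prove the estimate that we need.

In \S\ref{sDensity} we solve for intersection points, control their twist parameters by Weyl's theorem, and prove Theorem \ref{A}(1). In \S\ref{sConjugate} we treat $Y=\ol X$. In \S\ref{sInfinity} we prove Theorems \ref{B} and \ref{C}.

\section{Preliminaries}

\subsection{$\CP^1$-structures} (See \cite{DumasSurvey}.)
Let $\QD(X)\cong\C^n$ be the space of holomorphic quadratic differentials on $X$. Identify the universal cover of $X$ with the unit disk, with coordinate $z$. For $q\in\QD(X)$ consider the equation
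\begin{equation}\label{eODE}
y''=q\,y .
\end{equation}
The ratio of two independent solutions develops a $\CP^1$-structure on $X$ with Schwarzian $-2q$, and all structures on $X$ arise in this way. We regard solutions as $(-\frac12)$-densities. Then $\pi_1(S)$ acts on the projectivized space of solutions, and this action is the holonomy $\Hol_X(q)$. We write $[y_1,y_2]=y_1y_2'-y_1'y_2$.

The map $\Hol_X$ is a proper holomorphic embedding with image $\chi_X$. Its values are non-elementary representations, which are smooth points of $\chi$ \cite{GKM,DumasSurvey}. The variety $\chi$ is irreducible \cite{Goldman88,RBC}.

\subsection{Periods}\label{sPeriods}
For $\phi\in\QD(X)$ let $F(\phi)$ be the measured foliation $|\Re\sqrt\phi|$. Up to scale it is the horizontal foliation of the Schwarzian $-2\phi$, and we call its leaves {\sf horizontal}. By Hubbard and Masur \cite{HM}, $F$ is a homeomorphism from $\QD(X)$ to the space $\MF$ of measured foliations.

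Let $Q_X\subset\QD(X)$ be the set of differentials with simple zeros. For $\phi\in Q_X$, the form $\sqrt\phi$ is single-valued on a double cover of $X$ branched at the zeros. Let $W$ be the anti-invariant part of the first real cohomology of this cover. It has dimension $2n$, a rational structure, and a symplectic intersection form $\omega$. It forms a local system over $Q_X$, which we trivialize locally. The Hodge subspace of $W_\C$ is
\[
H^{1,0}_X=\{[\alpha/\sqrt\phi]\mid\alpha\in\QD(X)\}.
\]
The period map $\Per(\phi)=[\sqrt\phi]$ has derivative $\alpha\mapsto\frac12[\alpha/\sqrt\phi]$. Hence $H=\Re\Per(\phi)$ is a real analytic local coordinate on $Q_X$, and we can write
\[
\Per(\phi)=H+\I V_X(H),\qquad J_X=DV_X,\qquad H^{1,0}_X=\{\xi+\I J_X\xi\mid \xi\in W\}.
\]
It follows that $J_X^2=-1$, that $V_X=J_XH$, and that $\omega(\,\cdot\,,J_X\,\cdot\,)$ is symmetric and definite. The function $V_X$ is homogeneous of degree one.

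The next two lemmas are standard. The cubic form in the first proof is that of Donagi and Markman \cite{DM}.

\begin{lemma}\label{Torelli}
The kernel of the derivative of $H\mapsto J_X(H)$ is the plane spanned by $H$ and $V_X(H)$.
\end{lemma}
\begin{proof}
The derivative of $[\beta/\sqrt\phi]$ in the direction $\alpha\in\QD(X)$ is $-\frac12[\alpha\beta\phi^{-3/2}]$. So $\alpha$ is in the kernel exactly when this class pairs to zero with $[\gamma/\sqrt\phi]$ for all $\beta,\gamma\in\QD(X)$. By the residue formula, the pairing is a non-zero constant times $\sum_p\alpha(p)\beta(p)\gamma(p)$. Here $p$ runs over the zeros of $\phi$, and the values are taken in a coordinate with $\phi=\zeta\,d\zeta^2$.

If $g\ge3$, then $\deg K^2\ge2g+1$, so the products $\beta\gamma$ span $H^0(K^4)$ \cite{Mumford}. As $H^1(K^2)=0$, sections of $K^4$ take arbitrary values at the zeros of $\phi$. If $g=2$, the zeros form two orbits of the hyperelliptic involution. The two points of an orbit contribute equally, and $\beta\gamma$ can vanish on either orbit without vanishing on the other. In both cases $\alpha$ is in the kernel exactly when it vanishes at all zeros of $\phi$, that is, when $\alpha\in\C\phi$. This line corresponds to the stated plane.
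\end{proof}

\begin{lemma}\label{Monodromy}
The monodromy group of $W$ over $Q_X$ is Zariski dense in $\Sp(W)$.
\end{lemma}
\begin{proof}
If $g\ge3$, then $K^2$ is very ample. The complement of $Q_X$ is thus an irreducible hypersurface, at whose general point exactly two zeros collide. So the monodromy group is generated by a single conjugacy class of Picard--Lefschetz transvections. The loop $e^{\I\theta}\phi$, $0\le\theta\le2\pi$, acts by $-1$. Hence no non-zero vector is invariant, and the vanishing cycles span $W$. A group generated by the transvections along one spanning orbit is Zariski dense in $\Sp(W)$ \cite[\S4.4]{Deligne}.

If $g=2$, write $X$ as $y^2=P(x)$ and $\phi=Q(x)\,dx^2/y^2$ with $\deg Q\le2$. Then $W$ is the first cohomology of the genus three curve $v^2=P(x)Q(x)$. Moving one branch point of a hyperelliptic curve already gives Zariski dense monodromy \cite[Theorem 10.1.16]{KS}.
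\end{proof}

\subsection{Hodge groups and transcendence}
Let $\mathbb V$ be a polarized variation of integral Hodge structures on a smooth irreducible quasi-projective variety $A$. Let $G$ be the identity component of the Zariski closure of its monodromy group.

\begin{theorem}[Deligne, Andr\'e {\cite[Lemma 4, Theorem 1]{Andre}}]\label{Andre}
Outside a meagre subset of $A$, the Hodge group of the fiber is locally constant. This generic Hodge group contains the Hodge group of every fiber, and it contains $G$ as a normal subgroup.
\end{theorem}

The flat bundle of $\mathbb V$ has a canonical algebraic structure. For a family of curves it is the one given by de Rham cohomology. Let $\mathbb I\to A$ be the algebraic bundle of linear isomorphisms from the fibers to one fixed fiber. Parallel transport gives local holomorphic sections of $\mathbb I$.

\begin{theorem}[Ax--Schanuel; {\cite[Theorem 1.3]{BT}, \cite[Theorem A]{BCFN}}]\label{AS}
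Let $\YY\subset A$ be a small connected complex submanifold which is Zariski dense in $A$. Then the Zariski closure of its lift to $\mathbb I$ by parallel transport has dimension at least $\dim\YY+\dim G$.
\end{theorem}

\subsection{Diophantine vectors}\label{sDiophantine}
A vector $v\in\R^d$ is {\sf Diophantine} if there are $c,N>0$ with $\operatorname{dist}(m\cdot v,\Z)\ge c|m|^{-N}$ for all non-zero $m\in\Z^d$. We use two facts.

First, suppose that a real analytic map from a connected open subset of $\R^k$ to $\R^d$ has image in no affine hyperplane. Then its value at almost every point is Diophantine \cite[Theorem A]{KM}.

Second, if $v$ is Diophantine, there is an integer $B$ such that, for all small $\epsilon$, any $\lceil\epsilon^{-B}\rceil$ consecutive multiples of $v$ are $\epsilon$-dense in $\R^d/\Z^d$. This follows from the Erd\H os--Tur\'an--Koksma inequality \cite{KN}.

\section{Comparing measured foliations}\label{sChart}

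\subsection{A common chart}
Let $X,Y\in\TT\sqcup\TT^\ast$. Pick $\phi_0\in Q_X$ without horizontal saddle connections. Such differentials are dense in $\QD(X)$, since they include all but countably many rotations of any element of $Q_X$. Let $\psi_0\in\QD(Y)$ satisfy $F(\psi_0)=F(\phi_0)$ in $\MF$.

No Whitehead move applies to a foliation with three-pronged singularities and no saddle connections. So there is a marking-preserving homeomorphism $f\colon X\to Y$ taking the measured foliation of $\phi_0$ to that of $\psi_0$. In particular $\psi_0\in Q_Y$. Lift $f$ to the double covers so that it preserves the real parts of the square roots. This identifies the two spaces $W$, and the two real periods become one vector $H_0$. For $H$ near $H_0$, let $\phi_H\in Q_X$ and $\psi_H\in Q_Y$ be the differentials with real period $H$.

\begin{lemma}\label{Chart}
There is an open ball $O\subset W$ around $H_0$ with the following property. For each $H\in O$, some marking-preserving homeomorphism $X\to Y$ takes the measured foliation of $\phi_H$ to that of $\psi_H$ and induces the above identification of the spaces $W$.
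\end{lemma}
\begin{proof}
Triangulate $X$ by saddle connections of $\phi_0$. None of them is horizontal, so their images are topologically transverse to the foliation on $Y$. By sliding $f$ along leaves, we make these images polygonal. Cut each triangle and its image along the leaves through all corners. Corresponding pieces are trapezoids or triangles of the same transverse measure, so a further slide along leaves makes $f$ piecewise affine. Choose Euclidean triangulations for which $f$ is simplicial.

Represent classes in $W$ by anti-invariant simplicial cocycles through a fixed linear section, and extend it to $W_\C$. Add the cocycle of $\Per(\phi_H)-\Per(\phi_0)$ to the edge vectors of $X$. For $H$ near $H_0$ we get a flat surface with periods $\Per(\phi_H)$. It is $(X,\phi_H)$, because periods are local coordinates on the principal stratum \cite{Veech}. Construct $(Y,\psi_H)$ in the same way. The two cocycles have the same real part, so the simplicial map still preserves the real parts of all edge vectors. It is the required homeomorphism.
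\end{proof}

We may take $O$ as small as we wish. On $O$ we have the real analytic functions $V_X,V_Y,J_X,J_Y$.

\subsection{Periodic points}\label{sPeriodic}
Call $H\in O$ {\sf periodic} if all non-singular horizontal leaves of $\phi_H$ are closed. Every rational $H$ is periodic, since the leaves on the double cover then lie in the fibers of a map to a circle. Weighted simple closed curves are dense in $\MF$ \cite{FLP}, so periodic points with a single cylinder are dense in $O$.

Let $H$ be periodic. By Lemma \ref{Chart} we can regard $\phi_H$ and $\psi_H$ as having the same foliation on $S$. Its singular leaves form a trivalent graph $\Gamma$ with edge set $E$. The complement consists of $k$ cylinders, with core curves $\gamma_1,\dots,\gamma_k$.

The preimage $\tilde\Gamma$ in the universal cover is a union of trees, and its complement is a union of strips. A {\sf side} $a$ is a strip together with one of its two boundary lines. We orient this line as the boundary of the strip, using the orientation of $S$. The other side of the same strip is denoted by $\bar a$. The {\sf sheet of $a$} is the branch of the square root on the strip whose primitive has increasing real part as one moves away from the line.

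An oriented arc between two vertices, with a choice of sheet, defines a cycle on the double cover: go along the arc on that sheet and return on the other. Periods over such cycles give the following linear functionals on $W_\C$.
\begin{itemize}
\item For $e\in E$, let $x_e$ be the period of $e$, with the orientation and the sheet of an adjacent side. For the other adjacent side both are reversed, so $x_e$ is well defined.
\item In the $i$-th cylinder fix a {\sf crossing arc}, from a vertex on a side $a$ to a vertex on $\bar a$. Let $t_i$ be its period on the sheet of $a$.
\end{itemize}
The edges and crossing arcs cut $S$ into $k$ disks, and all vertices are branch points. Hence anti-invariant classes are the same as anti-invariant cellular cocycles. It follows that $(x,t)$ identifies $W_\C$ with the subspace of $\C^E\times\C^k$ on which, for each $i$, the sums of the $x_e$ along the two boundary components of the $i$-th cylinder agree. Let $\ell_i$ be this common sum. Let $W_\Z\subset W$ be the lattice of points with integral coordinates.

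Let $\partial_i\in W$ be the coordinate vector of $t_i$. Up to a rational factor, it is Poincar\'e dual to the anti-invariant lift of $\gamma_i$. So $\ell_i$ is a non-zero multiple of $\omega(\partial_i,\cdot\,)$, and $\ell_1,\dots,\ell_k$ are linearly independent. We have
\[
H=\textstyle\sum_i h_i\partial_i ,
\]
where $h_i>0$ is twice the height of the $i$-th cylinder. Let $\Lambda$ be the real span of the $\partial_i$. At points of $\Lambda$ near $H$ the edges of $\Gamma$ remain horizontal, so these points are periodic with the same graph.

\begin{lemma}\label{Distinct}
If $V_Y=V_X$ on $O$, or if $V_Y=-V_X$ on $O$, then $Y=X$ or $Y=\ol X$.
\end{lemma}
\begin{proof}
Take a periodic $H$. The coordinates $(x,t)$ of $\Per(\phi_H)$ and $\Per(\psi_H)$ are equal or complex conjugate. They determine the edge lengths of $\Gamma$ and the heights and twists of the cylinders. So there is a marking-preserving isometry between the two flat surfaces, and it is holomorphic or anti-holomorphic.
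\end{proof}

\section{Independence of the periods}\label{sIndependence}

In this section $Y\ne X,\ol X$. Our aim is the following.

\begin{proposition}\label{GoodPoint}
There is a periodic point $H\in O$ such that
\begin{enumerate}
\item $J_X(H)-J_Y(H)$ is invertible;
\item $(V_X(H),V_Y(H))$ is Diophantine in a basis of the lattice $2\pi W_\Z\times2\pi W_\Z$;
\item $h_1,\dots,h_k$ are linearly independent over $\Q$.
\end{enumerate}
\end{proposition}

The differentials $\phi_H,\ol{\phi_H},\psi_H,\ol{\psi_H}$ live on $X,\ol X,Y,\ol Y$. They give four rational Hodge structures on $W$, with complex structures $J_X,-J_X,J_Y,-J_Y$. Call $H\in O$ {\sf generic} if the Hodge group of their direct sum is $\Sp(W)^4$.

\begin{lemma}\label{Generic}
All points outside a meagre subset of $O$ are generic.
\end{lemma}
\begin{proof}
By Lemma \ref{Monodromy} and Theorem \ref{Andre}, outside a meagre set each summand has Hodge group $\Sp(W)$. Suppose that at such a point the Hodge group of the sum is a proper subgroup of the product. As $\mathfrak{sp}(W)$ is absolutely simple, the Goursat--Ribet lemma \cite{Ribet} shows that the projection of its Lie algebra to some pair of factors is the graph of an automorphism. Over $\C$ this automorphism is inner, so the two summands are isomorphic Hodge structures. That is, $TJ=J'T$ for some $T\in\mathrm{GL}(W_\Q)$, where $J,J'$ are two of the four complex structures. These are countably many analytic equations in $H$. It suffices to show that none holds identically on $O$.

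If $TJ_X=-J_XT$ identically, then $TH^{1,0}_X=\ol{H^{1,0}_X}$. The left side is holomorphic in $\phi$ and the right side is anti-holomorphic. So both are constant, contrary to Lemma \ref{Torelli}. The same holds for $Y$.

In the remaining cases we may assume $TJ_X=\pm J_YT$ identically. Then the derivatives of $J_X$ and $J_Y$ have the same kernel. By Lemma \ref{Torelli}, $V_Y=\lambda V_X+\mu H$, with real analytic functions $\lambda,\mu$ that are homogeneous of degree zero. Differentiating gives
\[
J_Y-\lambda J_X-\mu\,\mathrm{id}=V_X\,d\lambda+H\,d\mu .
\]
Pair this with $\omega$ and take the skew-symmetric part. The terms with $J_X$ and $J_Y$ disappear, so $\mu\,\omega$ has rank at most $4$. Since $\dim W\ge6$, we get $\mu\equiv0$. Now $\omega(\xi,V_X)\,d\lambda(\xi')$ is symmetric in $\xi$ and $\xi'$. Since $d\lambda(H)=0$ and $\omega(H,V_X)\ne0$, it follows that $d\lambda=0$. Then $J_Y=\lambda J_X$, which forces $\lambda=\pm1$. This contradicts Lemma \ref{Distinct}.
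\end{proof}

\begin{lemma}\label{Transcendence}
Let $\YY$ be a germ of a real analytic submanifold of $O$ at a generic point. Suppose that its tangent space at this point lies neither in the span of $H,V_X$ nor in the span of $H,V_Y$. Then the coordinates of $H$, $V_X$ and $V_Y$, as functions on $\YY$, generate a field of transcendence degree at least $4n+\dim\YY$ over $\C$.
\end{lemma}
\begin{proof}
The variety $\mathcal Q=Q_X\times Q_{\ol X}\times Q_Y\times Q_{\ol Y}$ has dimension $4n$. It carries the direct sum of four variations of Hodge structure. The real analytic map $H\mapsto(\phi_H,\ol{\phi_H},\psi_H,\ol{\psi_H})$ extends holomorphically to a neighborhood of the given point in $W_\C$. Along the extension the four period vectors are $H\pm\I V_X$ and $H\pm\I V_Y$. The first two add up to $2H$, so the extension is an immersion. Let $\YY_\C\subset\mathcal Q$ be the image of the complexification of $\YY$, and let $A$ be its Zariski closure.

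Pull the variation back to a resolution of $A$. One fiber has Hodge group $\Sp(W)^4$. By Theorem \ref{Andre}, the group $G$ is normal in $\Sp(W)^4$, so it is a product of some of the four factors. If a factor were missing, that summand would have finite monodromy. Its period map would then be constant, because bounded holomorphic functions on a quasi-projective variety are constant. Thus $J_X$ or $J_Y$ would be constant on $\YY$, contrary to Lemma \ref{Torelli}. Hence $G=\Sp(W)^4$. We now replace $A$ by its smooth locus, which has the same $G$, and $\YY_\C$ by a small open piece in that locus.

The lift of $\YY_\C$ lies in the subvariety $\mathbb P\subset\mathbb I$ of quadruples of symplectic isomorphisms, a principal $G$-bundle over $A$. The four square roots are nowhere vanishing algebraic sections of the four de Rham bundles. Applying the isomorphisms to them gives a morphism $\mathbb P\to W_\C^4$, which sends the lift of $\YY_\C$ to its period vectors. The group $\Sp(W_\C)$ is transitive on non-zero vectors, so the non-empty fibers of this morphism have dimension $\dim A+\dim G-8n$. By Theorem \ref{AS}, the Zariski closure of the set of period vectors has dimension at least
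\[
(\dim\YY+\dim G)-(\dim A+\dim G-8n)\ge\dim\YY+4n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{GoodPoint}]
We first show that $J_X-J_Y$ is invertible somewhere. Otherwise it has constant corank $d\ge1$ on some open set. By Lemmas \ref{Distinct} and \ref{Generic}, this set contains a generic $H$ with $V_X(H)\ne V_Y(H)$. The level set $\YY$ of $V_X-V_Y$ through $H$ has dimension $d$ and tangent space $N=\ker(J_X-J_Y)$. The space $N$ is invariant under $J_X$ and $J_Y$, and $H\notin N$. So $N$ lies in neither of the two planes of Lemma \ref{Transcendence}, which are complex lines through $H$ for $J_X$ and $J_Y$ respectively. That lemma gives transcendence degree at least $4n+d$. But $V_X-V_Y$ is constant on $\YY$, so the degree is at most $4n$, a contradiction.

Next take a generic $H$ at which $J_X-J_Y$ is invertible, and a vector $\xi\notin\R H$ with $\omega(H,\xi)=0$. Since $\omega(H,V_X)$ and $\omega(H,V_Y)$ are non-zero, Lemma \ref{Transcendence} applies to the line $H+s\xi$. It shows that $s$ and the $4n$ coordinates of $(V_X,V_Y)$ are algebraically independent on this line. In particular, the constant $1$ and these $4n$ coordinates are linearly independent functions of $s$. After moving $H$ slightly along the line, we may assume that their Wronskian is non-zero at $s=0$.

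The non-vanishing of this Wronskian and of $\det(J_X-J_Y)$ is an open condition on $(H,\xi)$. So it also holds for a pair $(H',\xi')$ in which $H'$ is periodic with one cylinder, both vectors are rational, and $\omega(H',\xi')=0$. Here we use that a one-cylinder point is a multiple of a rational vector. The equation $\omega(H',\xi')=0$ says that $\xi'$ has period zero along the core curve of the cylinder. Hence this cylinder persists and stays horizontal at $H''=H'+s\xi'$ for small $s$.

Take $s\ne0$ small and rational. Then $H''$ is periodic, and $J_X-J_Y$ is invertible there. The space $\Lambda$ of $H''$ contains $H''$. It also contains $H'$, which is a multiple of the vector $\partial_i$ of the persisting cylinder. So $\Lambda$ contains the whole line through $H'$ and $H''$. Consequently, the image under $(V_X,V_Y)$ of a small ball around $H''$ in $\Lambda$ lies in no affine hyperplane. By \S\ref{sDiophantine}, almost every point of this ball satisfies (2). Almost every point also satisfies (1) and (3).
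\end{proof}

\section{Coordinates on the character variety}\label{sCoordinates}

Fix a periodic point, with the notation of \S\ref{sPeriodic}. A {\sf framing} of a representation $\rho\colon\pi_1(S)\to\PSL(2,\C)$ is a $\rho$-equivariant assignment of a point $L_a\in\CP^1$ to each side $a$. We require that $L_a\ne L_{\bar a}$, and that the three sides at each vertex receive distinct points.

Let $a,b,c$ be the sides at a vertex $p$, in the cyclic order given by the orientation of $S$. Let $N_{p,a}$ be the nilpotent matrix with kernel $L_a$ such that $1+N_{p,a}$ takes $L_b$ to $L_c$. If $y_a,y_b,y_c$ span the three lines and $[\,,]$ is a symplectic form on $\C^2$, then
\begin{equation}\label{eN}
N_{p,a}=\frac{[y_b,y_c]}{[y_a,y_b][y_c,y_a]}\,[y_a,\cdot\,]\,y_a .
\end{equation}
The {\sf coordinates} $\sx_e,\st_i\in\C^\ast$ of a framed representation are defined as follows.
\begin{itemize}
\item If a lift of $e$ runs from $p$ to $p'$ along $a$, then $N_{p',a}=\sx_eN_{p,a}$.
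\item If a lift of the $i$-th crossing arc joins $p$ on $a$ to $p'$ on $\bar a$, then
\[
\st_i=-1/\tr(N_{p,a}N_{p',\bar a}).
\]
\end{itemize}
To make this concrete, choose an affine coordinate with $L_a=\infty$. Let $\zeta_j$, $j\in\Z$, be the points assigned to the sides across the successive edges $e_j$ of $a$. Then
\begin{equation}\label{eShear}
\sx_{e_j}=\frac{\zeta_{j+1}-\zeta_j}{\zeta_j-\zeta_{j-1}} .
\end{equation}
This cross-ratio has the same value when computed from the other side of $e_j$.

Let $\gamma$ generate the stabilizer of the strip, translating in the direction of $a$. If we also arrange $L_{\bar a}=0$, then $\rho(\gamma)$ is $\zeta\mapsto M_i\zeta$, where $M_i$ is the product of the $\sx_e$ over one period of $a$. The same computation on $\bar a$ shows that the product over one period of $\bar a$ is also $M_i$.

The set $\exp(W_\C)\subset(\C^\ast)^E\times(\C^\ast)^k$ is an algebraic torus of dimension $2n$, on which $M_i=e^{\ell_i}$. Let $\mathbb T$ be its Zariski open subset where all $M_i\ne1$.

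\begin{lemma}\label{Reconstruction}
If $z\in W_\C$ and $\exp z\in\mathbb T$, there is a framed representation with coordinates $\exp z$, unique up to conjugation. Its character $\Rep(z)$ is a regular function of $\exp z\in\mathbb T$. Replacing $z$ by $z+\ell_i(z)\partial_i$ changes $\Rep(z)$ by a Dehn twist about $\gamma_i$.
\end{lemma}
\begin{proof}
On each component of $\tilde\Gamma$, formula (\ref{eShear}) determines the points of all adjacent sides from those at one vertex. They are thus unique up to a M\"obius transformation.

Along a side $a$ with $L_a=\infty$, the differences $\zeta_{j+1}-\zeta_j$ are multiplied by $M_i$ over each period. So there is a unique similarity shifting the sequence $\zeta_j$ by one period, and it has multiplier $M_i\ne1$. Equivariance forces $L_{\bar a}$ to be its finite fixed point. In the same way $L_a$ must be the second fixed point of the transformation defined by $\bar a$. These two conditions fix the relative position of the configurations on the two sides of a strip up to a factor in $\C^\ast$, and $\st_i$ fixes this factor. The two transformations then define the same element $\rho(\gamma)$, because the two products agree. Therefore all lifts of the crossing arc in the strip have the same coordinate.

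The components of $\tilde\Gamma$ and the strips are the vertices and edges of a tree. So we obtain an assignment $a\mapsto L_a$ with the given coordinates, unique up to $\PSL(2,\C)$. Deck transformations preserve the coordinates, so by uniqueness they act through a representation. Each step is algebraic and defined on all of $\mathbb T$.

A Dehn twist supported in the $i$-th cylinder fixes $\Gamma$ and moves an endpoint of the lifted crossing arc by one period. It therefore preserves the $\sx_e$ and multiplies $\st_i$ by $M_i^{\pm1}$.
\end{proof}

If $\Rep(z)$ is non-elementary, the fixed points of the $\rho(\gamma_i)$ vary holomorphically with the character near $\Rep(z)$. So the coordinates extend to holomorphic functions on a neighborhood of $\Rep(z)$.

\section{Approximation of the holonomy}\label{sWKB}

Let $H$ be periodic and $\phi=\phi_H$. We identify $\alpha\in\QD(X)$ with $\xi=[\alpha/\sqrt\phi]\in H^{1,0}_X$. The following holds for either orientation of $X$, and hence equally for $(Y,\psi_H)$.

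\begin{proposition}\label{WKB}
Let $U\subset H_X^{1,0}$ be a bounded open set on whose closure no $\Re\ell_i$ vanishes. For large $R>0$ and $\xi\in U$, the representation $\Hol_X(R^2\phi+2R\alpha)$ has a framing with coordinates $\exp\Theta_X(R,\xi)$. Here $\Theta_X(R,\xi)\in W_\C$ is holomorphic in $\xi$, and
\[
\Theta_X(R,\xi)=R\,(H+\I V_X)+\xi+R^{-1}\kappa_X(\xi)+O(R^{-2})
\]
uniformly on $U$, with a holomorphic map $\kappa_X$ independent of $R$.
\end{proposition}

\begin{proof}
\emph{Approximate solutions.} Let $\sigma$ be the Schwarzian derivative of $\int\sqrt\phi$ with respect to $z$. It is a meromorphic quadratic differential on $X$. Put
\[
\Omega=\Big(R+\frac\alpha\phi+\frac1R\Big(\frac{\sigma}{4\phi}-\frac{\alpha^2}{2\phi^2}\Big)\Big)\sqrt\phi .
\]
This is an anti-invariant meromorphic form on the double cover, with poles only at the branch points. By anti-invariance it has no residues. Its class is
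\begin{equation}\label{eClass}
[\Omega]=R\,(H+\I V_X)+\xi+R^{-1}\kappa_X(\xi),
\end{equation}
which defines $\kappa_X$. Near each branch point $\Omega$ has a unique anti-invariant primitive.

We will work on finitely many fixed compact paths avoiding the zeros of $\phi$. We also write $\Omega$ for the coefficient of $dz$. If $I$ is a primitive of $\Omega$, the functions $\Psi_\pm=\Omega^{-1/2}e^{\pm I}$ satisfy $[\Psi_-,\Psi_+]=2$. They solve (\ref{eODE}) with potential $\Omega^2-\frac12\{I,z\}$, where $\{I,z\}$ is the Schwarzian derivative. By the choice of $\Omega$, this potential is $q+O(R^{-1})$ for $q=R^2\phi+2R\alpha$.

For a solution $y$ of (\ref{eODE}), write $(y,y')=A_+(\Psi_+,\Psi_+')+A_-(\Psi_-,\Psi_-')$, and put $D=A_+e^{2I}$. Variation of constants gives
\begin{equation}\label{eSystem}
D'=2\Omega D+\varepsilon\,(D+A_-),\qquad A_-'=-\varepsilon\,(D+A_-),\qquad\varepsilon=O(R^{-2}).
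\end{equation}
Say that $y$ {\sf follows} $\Psi_-$ at a point if $(D,A_-)=(0,1)+O(R^{-2})$ there.

Suppose that $\Re\int\sqrt\phi$ is non-decreasing along a path. Then $e^{2(I(s)-I(s'))}$ is bounded for $s\le s'$, uniformly in $R$. Integrating (\ref{eSystem}) backward and applying Gronwall's inequality, we obtain:
\begin{itemize}
\item[($\ast$)] if $y$ follows $\Psi_-$ at the end of the path, it does so along the whole path.
\end{itemize}

\emph{The framing.} Take a side $a$, and use its sheet. Normalize $I$ to vanish at a point of the middle leaf of the strip. Along one period of this leaf $e^{\pm2I}$ is bounded, so $(A_+,A_-)$ changes by a matrix $1+O(R^{-2})$. In the basis given by $\Psi_\pm$ at that point, the holonomy of the core curve is therefore
\[
\pm\operatorname{diag}(e^{\ell/2},e^{-\ell/2})\,(1+O(R^{-2})),\qquad\ell=\pm\ell_i([\Omega]).
\]
Since $\ell_i(H)=0$, the real part of $\ell$ is bounded, and it is bounded away from zero. So this matrix has two eigenlines, and one of them is spanned by a solution that follows $\Psi_-$. Let $L_a$ be that line. Passing to $\bar a$ exchanges $\Psi_+$ and $\Psi_-$ up to constants, so $L_{\bar a}$ is the other eigenline. The sign of $\Re\ell_i(\xi)$ decides which is attracting. Hence the assignment is equivariant and holomorphic in $\xi$.

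For a vertex $p$ on $a$, let $I_{p,a}$ be the anti-invariant primitive at $p$, continued into the strip on the sheet of $a$. Let $y_{p,a}\in L_a$ follow $\Omega^{-1/2}e^{-I_{p,a}}$ at the chosen point. By ($\ast$), it also does so at the midpoints of the two edges of $a$ at $p$. To see this, go from a midpoint straight to the middle leaf and then along that leaf.

\emph{The vertices.} Let $a,b,c$ be the sides at $p$, in cyclic order. On the edge shared by $a$ and $b$ their sheets are opposite. So $I_{p,b}=-I_{p,a}$ there, and the two factors $\Omega^{-1/2}$ differ by $\pm\I$. Evaluating at the midpoint gives
\[
[y_{p,a},y_{p,b}]=\pm2\I\,(1+O(R^{-2})),
\]
and similarly for the other two pairs. In particular the three lines are distinct, and we have a framing.

The product $[y_{p,a},y_{p,b}][y_{p,b},y_{p,c}][y_{p,c},y_{p,a}]$ tends to $\pm8\I$. This sign does not depend on the choices of the roots $\Omega^{-1/2}$, since each solution occurs twice. It is determined by the local model $\phi=\zeta\,d\zeta^2$ and the orientation of $X$, so it is the same at all vertices. By (\ref{eN}),
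\[
N_{p,a}=\nu\,(1+O(R^{-2}))\,[y_{p,a},\cdot\,]\,y_{p,a},
\]
where $\nu=\pm\I/2$ does not depend on $p$ or $a$.

\emph{The coordinates.} If $e$ runs from $p$ to $p'$ along $a$, then $I_{p,a}-I_{p',a}=\frac12x_e([\Omega])$. Hence $y_{p',a}=\pm e^{x_e([\Omega])/2}(1+O(R^{-2}))\,y_{p,a}$, and
\[
\sx_e=e^{x_e([\Omega])}(1+O(R^{-2})).
\]
If the crossing arc joins $p$ on $a$ to $p'$ on $\bar a$, then $I_{p,a}+I_{p',\bar a}=\frac12t_i([\Omega])$. Evaluating on the middle leaf gives $[y_{p,a},y_{p',\bar a}]=\pm2\I\,e^{-t_i([\Omega])/2}(1+O(R^{-2}))$. Up to a factor $1+O(R^{-2})$, the trace of $N_{p,a}N_{p',\bar a}$ is $-\nu^2[y_{p,a},y_{p',\bar a}]^2$. Therefore
\[
\st_i=e^{t_i([\Omega])}(1+O(R^{-2})).
\]

Let $\Theta_X\in\C^E\times\C^k$ be the logarithm of the coordinates that is $O(R^{-2})$-close to $[\Omega]$. Its sums along the two boundary components of a cylinder agree modulo $2\pi\I$, and they differ by $O(R^{-2})$. So they are equal, and $\Theta_X\in W_\C$. Now (\ref{eClass}) finishes the proof.
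\end{proof}

\begin{lemma}\label{Dominant}
The points $\Rep(z)$, with $\Re\ell_i(z)\ne0$ for all $i$, form a dense subset of $\chi$.
\end{lemma}
\begin{proof}
By Proposition \ref{WKB}, some value of $\Rep$ lies in $\chi_X$. Since $\mathbb T$ is connected, all values lie in $\chi$. Near that point the coordinates are a left inverse, so the morphism $\mathbb T\to\chi$ has rank $2n$ there. As $\chi$ is irreducible of dimension $2n$, the image contains a non-empty Zariski open set, which is dense. The condition on the $\Re\ell_i$ removes only a nowhere dense subset of $\mathbb T$.
\end{proof}

\section{The density}\label{sDensity}

\subsection{An oscillating sequence}
The twist parameters of our intersection points will be of the form $R\,\Phi(w)$ modulo one, where $w$ is a fractional part of $-Rv$. Related sequences in one variable are studied by Berend and Kolesnik \cite{BK}. We need only density.

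\begin{lemma}\label{Oscillation}
Let $v\in\R^d$ be Diophantine, and let $\Phi$ be a smooth map from a neighborhood of $w_0\in\R^d$ to $\R^m$. Suppose that for each $K\ge1$ there is $u\in\R^d$ such that $1$ and the coordinates of the $K$-th Taylor coefficient of $s\mapsto\Phi(w_0+su)$ are linearly independent over $\Q$.

Then for each $\theta\in\R^m/\Z^m$ there are integers $R_j\to\infty$ and points $w_j\to w_0$ such that $R_jv+w_j\in\Z^d$ and $R_j\Phi(w_j)\to\theta$ modulo $\Z^m$.
\end{lemma}
\begin{proof}
The set of attainable $\theta$ is closed, so it is enough to show that it is dense. Take $B$ as in \S\ref{sDiophantine}, put $K=2B+2$, and take $u$ for this $K$. For small $\epsilon>0$ we can find positive integers $R,R'$ and vectors $w,\eta$ with $Rv+w\in\Z^d$, $R'v+\eta\in\Z^d$ and
\[
R=\epsilon^{-K}+O(\epsilon^{-B}),\quad w=w_0+O(\epsilon),\qquad R'=O(\epsilon^{-2B}),\quad\eta=\epsilon u+O(\epsilon^2).
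\]
For every fixed integer $l\ge0$ we have $(R+lR')v+(w+l\eta)\in\Z^d$. Expand $R\,\Phi(w+l\eta)$ to order $K$ in $l\eta$, and expand $lR'\,\Phi(w+l\eta)$ to order $K-2$. The errors are $O(R\epsilon^{K+1})$ and $O(R'\epsilon^{K-1})$. Thus
\[
(R+lR')\,\Phi(w+l\eta)=P_\epsilon(l)+O(\epsilon),
\]
where $P_\epsilon$ is a polynomial of degree at most $K$. Its coefficient of $l^K$ tends to the Taylor coefficient in the hypothesis. Along a sequence $\epsilon\to0$, the other coefficients converge modulo $\Z^m$. If $P$ is the limit polynomial, each $P(l)$ is attainable. By Weyl's theorem \cite{KN}, the sequence $P(l)$ is equidistributed in $\R^m/\Z^m$.
\end{proof}

\subsection{Construction of intersection points}
Let $Y\ne X,\ol X$, and fix $H$ as in Proposition \ref{GoodPoint}. Put $h=(h_1,\dots,h_k)$.

\begin{proposition}\label{Points}
Let $z_0\in W_\C$ satisfy $\Re\ell_i(z_0)\ne0$ for all $i$. There are integers $R_j\to\infty$, points $z_j\in W_\C$, and integers $m_{ji},m'_{ji}$ such that
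\begin{enumerate}
\item $\Rep(z_j)\in\chi_X\pitchfork\chi_Y$;
\item $x(z_j)\to x(z_0)$ and $t(z_j)=R_jh+O(1)$;
\item $z_j-\sum_i\big(m_{ji}\,\ell_i(z_j)+2\pi\I\,m'_{ji}\big)\partial_i\to z_0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Since $J_X-J_Y$ is invertible, $W_\C=H^{1,0}_X\oplus H^{1,0}_Y$. So for each $w=(w_X,w_Y)\in W\times W$ there are unique $\xi_X(w)\in H_X^{1,0}$ and $\xi_Y(w)\in H^{1,0}_Y$ with
\[
\xi_X(w)-\I w_X=\xi_Y(w)-\I w_Y=:Z(w).
\]
The real linear map $Z\colon W\times W\to W_\C$ is bijective. Indeed, $\Re Z(w)$ determines $\xi_X(w)$ and $\xi_Y(w)$, and then $\Im Z(w)$ determines $w$. Let $w_0=Z^{-1}(z_0)$. Both $\xi_X(w_0)$ and $\xi_Y(w_0)$ have real part $\Re z_0$, so Proposition \ref{WKB} applies near each of them.

Call $(R,w)$ {\sf admissible} if $R$ is a large integer, $w$ is near $w_0$, and
\[
R\,(V_X,V_Y)+w\in2\pi W_\Z\times2\pi W_\Z .
\]
For an admissible pair consider the equation
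\begin{equation}\label{eMatch}
\Theta_X(R,\xi)-\I(RV_X+w_X)=\Theta_Y(R,\xi')-\I(RV_Y+w_Y)
\end{equation}
in the unknown $(\xi,\xi')\in H^{1,0}_X\times H^{1,0}_Y$. By Proposition \ref{WKB}, its two sides are
\begin{gather*}
RH+\xi-\I w_X+R^{-1}\kappa_X(\xi)+O(R^{-2}),\\
RH+\xi'-\I w_Y+R^{-1}\kappa_Y(\xi')+O(R^{-2}).
\end{gather*}
The errors are holomorphic, so their derivatives are also $O(R^{-2})$ on smaller neighborhoods. By the inverse function theorem, (\ref{eMatch}) has a non-degenerate solution within $O(R^{-1})$ of $(\xi_X(w),\xi_Y(w))$. Substituting back, we find that the common value of the two sides is
\begin{equation}\label{eValue}
z(R,w)=RH+Z(w)+R^{-1}Z_1(w)+O(R^{-2}),
\end{equation}
uniformly in $w$, with a continuous map $Z_1$ independent of $R$.

The terms subtracted in (\ref{eMatch}) lie in $2\pi\I W_\Z$. So the two framed holonomies both have coordinates $\exp z(R,w)$. By Lemma \ref{Reconstruction}, $\Rep(z(R,w))\in\chi_X\cap\chi_Y$. The coordinates are holomorphic near this point of $\chi$. A non-zero vector tangent to both $\chi_X$ and $\chi_Y$ would thus give a kernel of the linearization of (\ref{eMatch}). Hence the intersection is transversal.

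It remains to control the twists. When $\Re\ell_i(z)\ne0$, define real numbers $\lambda_i(z),\mu_i(z)$ by $t_i(z)=\lambda_i\ell_i(z)+2\pi\I\mu_i$. That is,
\[
\lambda_i=\frac{\Re t_i}{\Re\ell_i},\qquad 2\pi\mu_i=\Im t_i-\Re t_i\,\frac{\Im\ell_i}{\Re\ell_i}.
\]
Recall that $x(H)=0$ and $t(H)=h$. From (\ref{eValue}) we get
\begin{equation}\label{ePhase}
(\lambda,\mu)(z(R,w))=R\,\Phi(w)+\Phi_1(w)+O(R^{-1}).
\end{equation}
Here $\Phi_1$ is continuous and, writing $\ell_i(Z(w))=p_i+\I r_i$,
\[
\Phi(w)=\Big(\frac{h_i}{p_i},\,-\frac{h_ir_i}{2\pi p_i}\Big)_{1\le i\le k}.
\]

We check the hypothesis of Lemma \ref{Oscillation}. For a direction $u$ write $\ell_i(Z(u))=\dot p_i+\I\dot r_i$. These $2k$ real numbers are arbitrary, because the $\ell_i$ are independent and $Z$ is bijective. The $K$-th Taylor coefficients of $1/p_i$ and of $r_i/p_i$ in this direction are
\[
(-1)^K\frac{\dot p_i^{\,K}}{p_i^{K+1}}\qquad\text{and}\qquad(-1)^K\frac{\dot p_i^{\,K-1}(r_i\dot p_i-p_i\dot r_i)}{p_i^{K+1}} .
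\]
As functions of $(\dot p_i,\dot r_i)$ they have non-zero Jacobian where $\dot p_i\ne0$. So the $K$-th Taylor coefficients of $\Phi$ fill an open subset of $\R^{2k}$, and some $u$ is as required.

Apply Lemma \ref{Oscillation} to the Diophantine vector $(V_X,V_Y)$ and to $\theta=(\lambda,\mu)(z_0)-\Phi_1(w_0)$. We obtain admissible pairs $(R_j,w_j)$ with $R_j\to\infty$ and $w_j\to w_0$. Put $z_j=z(R_j,w_j)$. Then (1) holds, and (2) follows from (\ref{eValue}). By (\ref{ePhase}), $(\lambda,\mu)(z_j)\to(\lambda,\mu)(z_0)$ modulo $\Z^{2k}$. Together with $x(z_j)\to x(z_0)$, this is (3).
\end{proof}

\begin{theorem}\label{Density}
Let $Y\ne X,\ol X$, and let $\mathcal D\subset\Mod$ be the abelian group generated by the Dehn twists about $\gamma_1,\dots,\gamma_k$. Then $\mathcal D\cdot(\chi_X\pitchfork\chi_Y)$ is dense in $\chi$.
\end{theorem}
\begin{proof}
By Lemma \ref{Reconstruction}, the substitution in Proposition \ref{Points}(3) changes $\Rep(z_j)$ by an element of $\mathcal D$. So the closure of $\mathcal D\cdot(\chi_X\pitchfork\chi_Y)$ contains $\Rep(z_0)$. These points are dense by Lemma \ref{Dominant}.
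\end{proof}

This proves Theorem \ref{A}(1).

\section{Conjugate Riemann surfaces}\label{sConjugate}

The exception in Theorem \ref{A} comes from an integration by parts, in the spirit of Faltings' transversality theorem \cite{Faltings}. We include the argument for completeness and claim no novelty for it.

\begin{proof}[Proof of Theorem \ref{A}(2)]
A point of $\chi_X\cap\chi_{\ol X}$ has the form $\Hol_X(q_1)=\ol{\Hol_X(q_2)}$ with $q_1,q_2\in\QD(X)$. Choose bases $y_1,y_2$ and $\eta_1,\eta_2$ of solutions of (\ref{eODE}) for $q_1$ and $q_2$, such that $(y_1,y_2)$ and $(\bar\eta_1,\bar\eta_2)$ transform by the same matrices up to sign. Then $\Delta=y_1\bar\eta_2-y_2\bar\eta_1$ satisfies $\Delta\circ\gamma=\pm|\gamma'|\Delta$ for all $\gamma\in\pi_1(S)$. It is not identically zero, since $y_1/y_2$ is not anti-holomorphic.

We have $\partial_z^2\Delta=q_1\Delta$ and $\partial_z^2\ol\Delta=q_2\ol\Delta$. The form
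\[
\ol{(q_1-q_2)}\,\big(\ol\Delta\,\partial_z\Delta-\Delta\,\partial_z\ol\Delta\big)\,d\bar z
\]
descends to $X$, and its exterior derivative is $|q_1-q_2|^2|\Delta|^2\,dz\wedge d\bar z$. By Stokes' theorem $q_1=q_2$, so the character equals its complex conjugate. The real characters form a closed, nowhere dense, $\Mod$-invariant subset of $\chi$.
\end{proof}

\section{The intersection at infinity}\label{sInfinity}

Recall that a sequence $\rho_j$ converges in the Morgan--Shalen compactification to the point $[F]$ of the Thurston boundary if the translation length functions of the $\rho_j$ converge projectively to the intersection number $\iota(\,\cdot\,,F)$.

\begin{proof}[Proof of Theorem \ref{B}]
It suffices to prove the statement on the accumulation set, since it implies infinitude.

Suppose first that $Y=\ol X$. For each integral multicurve $M$ there is a unique hyperbolic surface whose $2\pi$-grafting along $M$ has complex structure $X$ \cite{Tanigawa}. Its Fuchsian representation lies in $\chi_X$ and is real, so it also lies in $\chi_{\ol X}$. Dumas \cite{Dumas06} proved that, if $M$ diverges and converges projectively, these hyperbolic surfaces converge to the image of the limit under an involution of the Thurston boundary, the antipodal map of $X$. Multicurves are projectively dense, so every boundary point is an accumulation point.

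Now let $Y\ne\ol X$, and take $H$ as in Proposition \ref{GoodPoint}. The quasi-Fuchsian space is open, so by Lemma \ref{Dominant} we can choose $z_0$ with $\rho_0=\Rep(z_0)$ quasi-Fuchsian. Let $\rho_j=\Rep(z_j)$ be as in Proposition \ref{Points}. Then $\rho_j$ is obtained from a sequence $\rho_j'\to\rho_0$ by the $\pm m_{ji}$-th powers of the Dehn twists about the $\gamma_i$. Hence $\rho_j$ is quasi-Fuchsian for large $j$. The translation length of $\rho'_j(\gamma_i)$ is $|\Re\ell_i(z_j)|$. By parts (2) and (3) of the proposition,
\[
|m_{ji}\Re\ell_i(z_j)|=R_jh_i+O(1).
\]

Let $\delta$ be a closed curve in minimal position with respect to $\bigcup\gamma_i$, crossing it $s$ times. If $s=0$, its translation length under $\rho_j$ is bounded. Otherwise $\rho_j(\delta)$ is conjugate to a product $T_1B_1\cdots T_sB_s$. The $T_l$ are values of $\rho_j'$ on fixed elements, and $B_l$ is the $\pm m_{ji}$-th power of $\rho_j'(\gamma_i)$ for the curve $\gamma_i$ met at the $l$-th crossing.

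Divide each $B_l$ by its larger eigenvalue. It then converges to a projection of rank one. Consecutive lifts of $\bigcup\gamma_i$ crossed by a lift of $\delta$ have no common endpoint on the limit set of $\rho_0$. Therefore the limit of the normalized product has non-zero trace. It follows that the translation length of $\rho_j(\delta)$ is
\[
R_j\sum_ih_i\,\iota(\delta,\gamma_i)+O(1).
\]
Thus $\rho_j$ converges to $[F(\phi_H)]$.

The differential $\phi_0$ of \S\ref{sChart} ranges over a dense subset of $\QD(X)$, and $O$ is arbitrarily small. So the points $[F(\phi_H)]$ obtained in this way are dense in the Thurston boundary. The accumulation set is closed, and the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Let $f$ be a regular function on $\chi$ which vanishes on $\chi_X\pitchfork\chi_Y$, and suppose that $f\ne0$. Take $H$ as in Proposition \ref{GoodPoint}. By Lemmas \ref{Reconstruction} and \ref{Dominant}, $f\circ\Rep$ is a non-zero regular function on $\mathbb T$. The coordinates $\st_i$ are unconstrained on $\mathbb T$, so there is a finite sum
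\[
f(\Rep(z))=\sum_{m\in\Z^k}f_m(x(z))\,e^{m\cdot t(z)},
\]
with $f_m$ holomorphic wherever all $e^{\ell_i}\ne1$.

The $h_i$ are rationally independent. So among the $m$ with $f_m\not\equiv0$, exactly one maximizes $m\cdot h$. For this $m$, choose $z_0$ with $f_m(x(z_0))\ne0$ and all $\Re\ell_i(z_0)\ne0$. Along the sequence $z_j$ of Proposition \ref{Points}, the $m$-th term dominates the sum, by part (2). Hence $f(\Rep(z_j))\ne0$ for large $j$, contrary to part (1).
\end{proof}

\end{document}
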